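# Three bosons with regularized zero-range interactions: a short proof of stability up to the critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basti, Cacciapuoti, Finco and Teta proved that the quadratic form of three bosons with regularized zero-range interactions is closed and bounded below when the three-body coupling satisfies $\gamma>\gamma_c=\frac43-\frac{\sqrt3}{\pi}$. We prove this theorem, on the whole range, by applying the Cauchy–Schwarz inequality twice with the weight $1/|y|$. One application gives $\frac43$ and the other gives $\frac{\sqrt3}{\pi}$. The same computations give a short proof of their norm resolvent approximation theorem, under weaker hypotheses and with the optimal rate $\varepsilon^{1/2}$.

## 1. Setting and results

### 1.1 The model

The Fourier transform is unitary and inner products are antilinear in the first argument. For a nonnegative operator $T$, the expression $(\xi,T\xi)$ denotes its quadratic form. For vectors in $\mathbb R^3$ put
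$$V(y)=\frac1{|y|},\qquad Q(p,q)=|p|^2+|q|^2+p\cdot q\ \ge\ \tfrac12(|p|^2+|q|^2).$$

Let $(x,y)\in\mathbb R^6$ be Jacobi coordinates, with dual variables $(k,p)$. The free Hamiltonian $H_0=-\Delta_x-\frac34\Delta_y$ has symbol $E=|k|^2+\frac34|p|^2$. Set
$$p_1=p,\qquad p_2=k-p/2,\qquad p_3=-k-p/2 .$$
For $i\ne j$ we have $E=Q(p_i,p_j)$ and $dk\,dp=dp_i\,dp_j$. The bosonic space $\mathcal H=L^2_{\rm sym}(\mathbb R^6)$ consists of the $\psi$ for which $\hat\psi$ is invariant under permutations of $p_1,p_2,p_3$.

Let $D^\lambda$ be the Fourier multiplier on $L^2(\mathbb R^3)$ with symbol $\omega_\lambda(p)=(\frac34|p|^2+\lambda)^{1/2}$. For $\lambda>0$, the potential of a charge $\xi$ is defined by
$$\widehat{G^\lambda\xi}=\frac{\rho_\xi}{E+\lambda},\qquad \rho_\xi=\sqrt{\tfrac2\pi}\,\sum_{j=1}^3\hat\xi(p_j).$$
The map $G^\lambda:L^2(\mathbb R^3)\to\mathcal H$ is bounded, because $\int(E+\lambda)^{-2}dk=\pi^2/\omega_\lambda(p)$.

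Fix $\gamma>0$ and a real function $a\in L^\infty(\mathbb R^3)$, and put $A=\|a\|_\infty$. On $H^{1/2}(\mathbb R^3)$ define
$$O^\lambda(\eta,\xi)=\frac1{\pi^2}\iint\frac{\overline{\hat\eta(p)}\,\hat\xi(q)}{Q(p,q)+\lambda}\,dp\,dq, \tag{1}$$
$$\Phi^\lambda(\xi)=(\xi,D^\lambda\xi)-O^\lambda(\xi,\xi)+\gamma(\xi,V\xi)+(\xi,a\xi).$$
The energy form is
$$F(\psi)=(w,(H_0+\lambda)w)-\lambda\|\psi\|^2+12\pi\,\Phi^\lambda(\xi),$$
$$\mathcal D(F)=\{\psi=w+G^\lambda\xi:\ w\in H^1(\mathbb R^6)\cap\mathcal H,\ \xi\in H^{1/2}(\mathbb R^3)\}.$$
The decomposition of $\psi$ is unique, and $F$ does not depend on $\lambda$. These two routine facts are checked in the Appendix.

This is the form of [1, Definition 2.1], where $a(y)=\beta+\gamma(\theta(|y|)-1)/|y|$. Hypothesis (H1) of [1] requires $|\theta(r)-1|\le cr$, which makes $a$ bounded.

### 1.2 The theorems

The main theorem of [1] is its Theorem 2.3. We prove it in the following explicit form.

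**Theorem 1.** *Let $\gamma>\gamma_c=\frac43-\frac{\sqrt3}\pi$, and put*
$$\kappa=\min\Big\{1,\frac\pi{\sqrt3}(\gamma-\gamma_c)\Big\},\qquad\lambda_0=(A/\kappa)^2 .$$

1. *For $\lambda>\lambda_0$, the form $\Phi^\lambda$ is coercive and closed on $H^{1/2}(\mathbb R^3)$.*
2. *The form $F$ is closed, and $F(\psi)\ge-\lambda_0\|\psi\|^2$.*

Let $H$ be the self-adjoint operator of $F$. The other principal result of [1] approximates $H$ by separable potentials. Let $\chi\in L^2(\mathbb R^3)$ be a radial probability density with $\int|x|\chi(x)\,dx<\infty$. Put
$$\chi_\varepsilon=\varepsilon^{-3}\chi(\cdot/\varepsilon),\qquad \ell=\iint\frac{\chi(u)\chi(v)}{|u-v|}\,du\,dv,\qquad W_\varepsilon=\frac\ell\varepsilon+\gamma V+a .$$
Let $S$ be the unitary operator that permutes $p_1,p_2,p_3$ cyclically. For $2A\varepsilon<\ell$, define on $H^2(\mathbb R^6)\cap\mathcal H$ the self-adjoint operator
$$H_\varepsilon=H_0-4\pi\sum_{j=0}^2S^j\big(|\chi_\varepsilon\rangle\langle\chi_\varepsilon|\otimes W_\varepsilon^{-1}\big)S^{-j}.$$
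This is the approximating Hamiltonian of [1].

**Theorem 2.** *Let $\gamma\ge\frac43$. There are $\varepsilon_0,\lambda_1>0$ such that $\inf\sigma(H_\varepsilon)>-\lambda_1$ for $0<\varepsilon\le\varepsilon_0$. For each $z\notin\sigma(H)$ there are $c,C>0$ such that, for all small $\varepsilon$, we have $z\notin\sigma(H_\varepsilon)$ and*
$$c\,\varepsilon^{1/2}\le\|(H_\varepsilon-z)^{-1}-(H-z)^{-1}\|\le C\varepsilon^{1/2}.$$

### 1.3 Previous work and what is new

The regularization was proposed by Minlos and Faddeev [4] and by Albeverio, Høegh-Krohn and Wu [5].

The proof of Theorem 1 in [1] uses a partial wave expansion, sign and monotonicity lemmas for Legendre integrals, and a Mellin diagonalization. It also needs a bound from earlier work for angular momentum two, and a separate analysis of the $s$-wave symbol.

Ferretti and Teta [2] showed that $F$ is unbounded below for $\gamma<\gamma_c$. They also gave a much simpler proof of stability in position space, but only for $\gamma>\gamma_c'$, with $\gamma_c'$ strictly larger than $\gamma_c$. They treat $N$ bosons in [3]. To my knowledge, the partial wave proof has been the only one that reaches $\gamma_c$.

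The approximation theorem [1, Theorem 2.5] assumes that $\theta$ is $C^2$ with bounded derivatives and that $\gamma>\max\{2,\gamma_0\}$, where $\gamma_0$ depends on $\chi$. It gives the upper bound $C\varepsilon^\delta$ for every $\delta<\frac12$. Its proof rests on $H^{3/2}$ regularity of the charge, obtained by analytic continuation of the Mellin symbols.

This paper makes two contributions.

* **A short proof of Theorem 1 for all $\gamma>\gamma_c$ (Section 2).** The new step is the inequality $O^\lambda\le\frac43V$, which follows from one elementary integral. No partial waves, Mellin transforms or Bessel functions are used.
* **A short proof of a stronger approximation theorem (Section 4).** It holds for $\gamma\ge\frac43$ and every $\chi$, needs no smoothness of $\theta$, and gives the exact rate. It does not use $H^{3/2}$ regularity. We make no claim about convergence for $\gamma_c<\gamma<\frac43$.

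The idea of comparing $O^\lambda$ with $V$ in position space comes from [1, §5] and [2, §4]. Using a virtual ground state as a weight is a classical way to prove Hardy inequalities; see [7]. Weighted Cauchy–Schwarz estimates in momentum space were used for fermions with point interactions in [8].

No result of [1–3] is used in the proofs. Besides basic Fourier analysis and operator theory, we use three textbook facts, the last two only for Theorem 2.

* *Newton's theorem.* The mean of $V(x-y)$ over the sphere $|y|=r$ is $1/\max\{|x|,r\}$.
* *Hardy's inequality.* $\|V\xi\|\le2\|\nabla\xi\|$ for $\xi\in H^1(\mathbb R^3)$.
* *The Kato–Rellich theorem* [6]. Adding a symmetric operator of relative bound less than one to a self-adjoint operator preserves self-adjointness and the domain.

## 2. Proof of Theorem 1

Let $K(x,y)\ge0$ be an integral kernel with transpose $K^{\mathsf T}$, and let $h>0$. Write
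$$|\eta(x)||\xi(y)|=|\eta(x)|\sqrt{h(y)/h(x)}\cdot|\xi(y)|\sqrt{h(x)/h(y)} .$$
The Cauchy–Schwarz inequality gives the *Schur test*
$$\iint K(x,y)|\eta(x)||\xi(y)|\,dx\,dy\le\Big(\int\frac{Kh}{h}|\eta|^2\Big)^{1/2}\Big(\int\frac{K^{\mathsf T}h}{h}|\xi|^2\Big)^{1/2}. \tag{2}$$
We apply it twice with $h=V$. The first application is Kato's classical inequality [6], whose proof we include.

**Lemma 3.** *For $\xi\in H^{1/2}$ and $\lambda\ge0$, we have $(\xi,D^\lambda\xi)\ge\frac{\sqrt3}\pi(\xi,V\xi)$.*

*Proof.* The operator $P_t=e^{-t|p|}$ is convolution with the probability density $\pi^{-2}t\,(t^2+|y|^2)^{-2}$. By Newton's theorem,
$$(P_tV)(x)=\frac{4t}\pi\int_0^\infty\frac{r^2\,dr}{(t^2+r^2)^2\max\{|x|,r\}}=V(x)\Big(1-\frac2\pi\arctan\frac t{|x|}\Big). \tag{3}$$
Hence (2) gives
$$(\xi,|p|\xi)\ge\frac{(\xi,(1-P_t)\xi)}t\ge\frac2\pi\int\frac{\arctan(tV)}t\,|\xi|^2 .$$
Let $t\downarrow0$, and use Fatou's lemma and $D^\lambda\ge\frac{\sqrt3}2|p|$. ∎

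**Lemma 4.** *Let $\lambda>0$ and $\eta,\xi\in H^{1/2}$. The integral (1) converges absolutely, and $O^\lambda(\eta,\xi)=(\eta,K^\lambda\xi)$ for a symmetric kernel $K^\lambda$ satisfying*
$$0\le K^\lambda(x,y)\le\frac{\sqrt3}{\pi^2\,Q(x,y)^2},\qquad \int K^\lambda(x,y)V(y)\,dy\le\frac43V(x)^2. \tag{4}$$
*Consequently,*
$$|O^\lambda(\eta,\xi)|\le\tfrac43\,(\eta,V\eta)^{1/2}(\xi,V\xi)^{1/2}. \tag{5}$$

*Proof.* Plancherel's theorem and the Fourier transform of a Gaussian on $\mathbb R^6$ give, for $t>0$,
$$\iint\overline{\hat\eta(p)}\,\hat\xi(q)\,e^{-tQ(p,q)}\,dp\,dq=\frac1{(\sqrt3\,t)^3}\iint\overline{\eta(x)}\,\xi(y)\,e^{-Q(x,y)/(3t)}\,dx\,dy. \tag{6}$$
Accordingly, define
$$K^\lambda(x,y)=\frac1{\pi^2}\int_0^\infty\frac{e^{-\lambda t-Q(x,y)/(3t)}}{(\sqrt3\,t)^3}\,dt .$$
Dropping $e^{-\lambda t}$ gives the first bound in (4). For the second, use polar coordinates with $|y|=r|x|$:
$$\begin{aligned}\frac{\sqrt3}{\pi^2}\int\frac{dy}{|y|\,Q(x,y)^2}&=\frac{2\sqrt3}{\pi|x|^2}\int_0^\infty\!\!\int_{-1}^1\frac{r\,ds\,dr}{(1+rs+r^2)^2}\\&=\frac{2\sqrt3}{\pi|x|^2}\int_0^\infty\Big(\frac1{1-r+r^2}-\frac1{1+r+r^2}\Big)dr\\&=\frac{2\sqrt3}{\pi|x|^2}\Big(\frac{4\pi}{3\sqrt3}-\frac{2\pi}{3\sqrt3}\Big)=\frac4{3|x|^2}.\end{aligned}$$
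By (2), the integral $\iint K^\lambda(x,y)|\eta(x)||\xi(y)|\,dx\,dy$ is at most the right side of (5), which is finite by Lemma 3.

Now multiply (6) by $\pi^{-2}e^{-\lambda t}$ and integrate over $t>0$. Do this first for the functions whose Fourier transforms are $|\hat\eta|$ and $|\hat\xi|$. Tonelli's theorem then shows that (1) converges absolutely. For $\eta$ and $\xi$ themselves, Fubini's theorem gives $O^\lambda(\eta,\xi)=(\eta,K^\lambda\xi)$. ∎

**Proof of Theorem 1.** Use Lemma 4, then Lemma 3 and $D^\lambda\ge\sqrt\lambda$:
$$\begin{aligned}\Phi^\lambda(\xi)&\ge(\xi,D^\lambda\xi)-\big(\tfrac43-\gamma\big)_+(\xi,V\xi)-A\|\xi\|^2\\&\ge\Big(1-\frac\pi{\sqrt3}\big(\tfrac43-\gamma\big)_+-\frac A{\sqrt\lambda}\Big)(\xi,D^\lambda\xi)\\&=\Big(\kappa-\frac A{\sqrt\lambda}\Big)(\xi,D^\lambda\xi).\end{aligned}$$
The same lemmas give $\Phi^\lambda(\xi)\le C(\xi,D^\lambda\xi)$. For $\lambda>\lambda_0$, the form $\Phi^\lambda$ is therefore equivalent to $\|\cdot\|_{H^{1/2}}^2$. This proves part 1.

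For such $\lambda$ and $\psi=w+G^\lambda\xi$, the quantity
$$F(\psi)+\lambda\|\psi\|^2=(w,(H_0+\lambda)w)+12\pi\Phi^\lambda(\xi) \tag{7}$$
is equivalent to $\|w\|_{H^1}^2+\|\xi\|_{H^{1/2}}^2$. Its square root is thus a complete norm on $\mathcal D(F)$. This norm controls $\|\psi\|$, because $G^\lambda$ is bounded. So $F$ is closed and $F\ge-\lambda$. Letting $\lambda\downarrow\lambda_0$ proves part 2. ∎

*Remark.* Estimating the two terms separately loses nothing because, at $\lambda=0$, Lemmas 3 and 4 have the same formal optimizer $1/|y|$. The constant weight in Lemma 4 would give $2$ in place of $\frac43$; see (10) below.

## 3. The Hamiltonian

Fix $\lambda>\lambda_0$ and omit it from the notation. Let $\Gamma$ be the positive self-adjoint operator of $\Phi$. Put $R_0=(H_0+\lambda)^{-1}$ and $R=(H+\lambda)^{-1}$.

By (7), the equation $w+G\xi=Rf$ holds exactly when
$$(w',(H_0+\lambda)w)+12\pi\Phi(\xi',\xi)=(w',f)+(\xi',G^*f)$$
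for all $w'\in H^1\cap\mathcal H$ and $\xi'\in H^{1/2}$. This says that $w=R_0f$ and $12\pi\Gamma\xi=G^*f$. Hence
$$R=R_0+\frac1{12\pi}G\,\Gamma^{-1}G^*. \tag{8}$$
By symmetry, $\widehat{G^*f}(p)=3\sqrt{2/\pi}\int\hat w(k,p)\,dk$, that is, $G^*f=12\pi\,w|_{x=0}$. We thus recover [1, Theorem 2.4] for all $\gamma>\gamma_c$:
$$\mathcal D(H)=\{w+G\xi:\ w\in H^2\cap\mathcal H,\ \xi\in\mathcal D(\Gamma),\ \Gamma\xi=w|_{x=0}\},$$
$$H(w+G\xi)=H_0w-\lambda G\xi .$$

The next lemma is all the regularity that Theorem 2 needs.

**Lemma 5.** *If $\gamma\ge\frac43$, then $\mathcal D(\Gamma)=H^1(\mathbb R^3)$ and $\Gamma=D-K+\gamma V+a$. Moreover, $\Gamma^{-1}:L^2\to H^1$ is bounded.*

*Proof.* Let $\xi\in H^1$. Jensen's inequality gives $|P_t\xi|^2\le P_t|\xi|^2$. By (3),
$$\operatorname{Re}\Big(V(\xi+P_t\xi),\frac{\xi-P_t\xi}t\Big)=\frac1t\int V\big(|\xi|^2-|P_t\xi|^2\big)\ge\frac2\pi\int V\,\frac{\arctan(tV)}t\,|\xi|^2 .$$
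As $t\downarrow0$, Hardy's inequality gives $VP_t\xi\to V\xi$ in $L^2$. Therefore
$$2\operatorname{Re}(V\xi,|p|\xi)\ge\tfrac2\pi\|V\xi\|^2 .$$
(This is an integrated form of the Córdoba–Córdoba inequality [9].)

Put $L_s=\frac{\sqrt3}2|p|+sV$ on $H^1$, for $s\ge0$. Expanding the square and using Hardy's inequality,
$$\|L_s\xi\|^2\ge\Big(\frac3{16}+\frac{\sqrt3}\pi s+s^2\Big)\|V\xi\|^2. \tag{9}$$
In particular, $V$ has $L_s$-bound at most $4/\sqrt3$ for every $s\geq 0$. Start from the self-adjoint operator $L_0$ and increase $s$ in steps of at most $\frac13$. The Kato–Rellich theorem shows that $L_\gamma$ is self-adjoint on $H^1$.

Next, $Q(x,y)=|y+x/2|^2+\frac34|x|^2$ and $\int(|y|^2+b^2)^{-2}dy=\pi^2/b$. So (4) gives
$$\int K(x,y)\,dy\le2V(x). \tag{10}$$
By Cauchy–Schwarz, (10) and (4),
$$\|K\xi\|^2\le\iint2V(x)K(x,y)|\xi(y)|^2\,dx\,dy\le\frac83\|V\xi\|^2 .$$
For $s\ge\frac43$, the constant in (9) is at least
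$$\frac3{16}+\frac4{\sqrt3\,\pi}+\frac{16}9>0.18+0.73+1.77=2.68>\frac83 .$$
So $K$ has $L_\gamma$-bound less than one. Since $D-L_0+a$ is bounded, the operator $D-K+\gamma V+a$ is self-adjoint on $H^1$. By Lemma 4 it is a restriction of $\Gamma$, so it equals $\Gamma$. The last assertion follows from the closed graph theorem. ∎

## 4. Proof of Theorem 2

Constants below do not depend on $\varepsilon$. Let $u,v$ be independent random vectors with density $\chi$, and put
$$\varphi(k)=\mathbb E\,e^{ik\cdot u},\qquad d(s)=\mathbb E\,\frac{1-e^{-s|u-v|}}{|u-v|},\qquad d_1=d(1)\in(0,\ell).$$
The function $\varphi$ is real and even, with $|\varphi|\le1$. The function $d$ is increasing and concave, with $d(0)=0$. Together with $\mathbb E|u|<\infty$, this gives, for $s\ge0$,
$$|1-\varphi(k)|\le C\min\{1,|k|\},\qquad d(s)\ge d_1\min\{1,s\},\qquad 0\le s-d(s)\le Cs\min\{1,s\}. \tag{11}$$
Set $\lambda_1=1+(2A/d_1)^2$ and $\varepsilon_0=\lambda_1^{-1/2}$. Assume $\lambda\ge\lambda_1$ and $\varepsilon\le\varepsilon_0$. Then $2A\varepsilon<\ell$. Also $\lambda>\lambda_0=A^2$, because $d_1\le1$.

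### Step 1. The approximate charge operator

Define $B_\varepsilon:L^2(\mathbb R^3)\to\mathcal H$ by $B_\varepsilon\xi=4\pi\sum_{j=0}^2S^j(\chi_\varepsilon\otimes\xi)$, and put $G_\varepsilon=R_0B_\varepsilon$. For $\psi\in\mathcal H$ we have $B_\varepsilon^*\psi=12\pi\int\chi_\varepsilon(x)\psi(x,\cdot)\,dx$. Hence
$$H_\varepsilon=H_0-\frac1{12\pi}B_\varepsilon W_\varepsilon^{-1}B_\varepsilon^* .$$
In Fourier variables,
$$\widehat{B_\varepsilon\xi}=\sqrt{\tfrac2\pi}\sum_{j=1}^3\varphi(\varepsilon k_j)\,\hat\xi(p_j),$$
where $k_j$ is half the difference of the two momenta other than $p_j$.

Expand $(B_\varepsilon\eta,R_0B_\varepsilon\xi)$ into three diagonal terms and six cross terms. For the diagonal terms use
$$\frac1{2\pi^2}\int\frac{\varphi(\varepsilon k)^2}{|k|^2+\omega^2}\,dk=\mathbb E\,\frac{e^{-\varepsilon\omega|u-v|}}{\varepsilon|u-v|}=\frac{\ell-d(\varepsilon\omega)}\varepsilon .$$
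The result is
$$\frac1{12\pi}B_\varepsilon^*R_0B_\varepsilon=\frac\ell\varepsilon-D_\varepsilon+K_\varepsilon .$$
Here $D_\varepsilon$ is the Fourier multiplier $d(\varepsilon\omega(p))/\varepsilon$, and
$$(\eta,K_\varepsilon\xi)=\frac1{\pi^2}\iint\frac{\varphi(\varepsilon(q+p/2))\,\varphi(\varepsilon(p+q/2))}{Q(p,q)+\lambda}\,\overline{\hat\eta(p)}\,\hat\xi(q)\,dp\,dq. \tag{12}$$
Both $D_\varepsilon$ and $K_\varepsilon$ are bounded, since $d$ and $B_\varepsilon$ are. Therefore
$$\Gamma_\varepsilon:=W_\varepsilon-\frac1{12\pi}B_\varepsilon^*R_0B_\varepsilon=D_\varepsilon-K_\varepsilon+\gamma V+a$$
is self-adjoint on $\mathcal D(V)$.

### Step 2. The uniform lower bound

The form (12) is an average of translates of $O$. Indeed, its numerator equals $\mathbb E\,e^{ip\cdot X+iq\cdot Y}$, with $X=\varepsilon(v+u/2)$ and $Y=\varepsilon(u+v/2)$. For $\xi\in H^{1/2}$, inequality (5) gives
$$\begin{aligned}(\xi,K_\varepsilon\xi)&=\mathbb E\,O\big(\xi(\cdot-X),\xi(\cdot+Y)\big)\\&\le\frac23\int\mathbb E\big[V(y+X)+V(y-Y)\big]\,|\xi(y)|^2\,dy\ \le\ \frac43(\xi,V\xi).\end{aligned}$$
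The last step is Newton's theorem, since $X$ and $Y$ have rotation invariant laws. The bound extends to $\mathcal D(V)$, because $C_c^\infty(\mathbb R^3\setminus\{0\})$ is a core for $V$.

By (11), $D_\varepsilon\ge d_1\min\{\varepsilon^{-1},\sqrt\lambda\}\ge d_1\sqrt{\lambda_1}>2A$. Since $\gamma\ge\frac43$, we obtain
$$\Gamma_\varepsilon\ge D_\varepsilon-A\ge\tfrac12D_\varepsilon\ge\tfrac12d_1. \tag{13}$$
Thus $\Gamma_\varepsilon^{-1}$ is uniformly bounded. As in the Konno–Kuroda formula [10], put
$$R_\varepsilon=R_0+\frac1{12\pi}G_\varepsilon\Gamma_\varepsilon^{-1}G_\varepsilon^*. \tag{14}$$
Direct multiplication gives
$$(H_\varepsilon+\lambda)R_\varepsilon=1+\frac1{12\pi}B_\varepsilon\big[\Gamma_\varepsilon^{-1}-W_\varepsilon^{-1}-W_\varepsilon^{-1}(W_\varepsilon-\Gamma_\varepsilon)\Gamma_\varepsilon^{-1}\big]G_\varepsilon^*=1 .$$
A surjective self-adjoint operator is invertible, so $R_\varepsilon=(H_\varepsilon+\lambda)^{-1}$. This holds for every $\lambda\ge\lambda_1$, which proves $\inf\sigma(H_\varepsilon)>-\lambda_1$.

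### Step 3. The upper bound on the error

Fix $\lambda=\lambda_1$. By (11) and scaling,
$$\|G_\varepsilon-G\|^2\le C\int\frac{|1-\varphi(\varepsilon k)|^2}{|k|^4}\,dk\le C\varepsilon. \tag{15}$$
Put $m(p)=\min\{1,\varepsilon\omega(p)\}$. We claim that
$$|(\eta,(\Gamma-\Gamma_\varepsilon)\xi)|\le C\,\|m^{1/2}\hat\eta\|\,\|\xi\|_{H^1}\qquad(\eta\in L^2,\ \xi\in H^1). \tag{16}$$
By density we may assume $\eta\in H^{1/2}$. The terms $\gamma V+a$ cancel in $\Gamma-\Gamma_\varepsilon$. By (11), the symbol of $D-D_\varepsilon$ lies between $0$ and $C\omega m\le C\omega m^{1/2}$, so this term satisfies (16).

For $K-K_\varepsilon$, note that the numerator in (12) differs from $1$ by at most
$$C\min\{1,\varepsilon(|p|+|q|)\}^{1/2}\le C\,m(p)^{1/2}\,(1+|q|/|p|)^{1/2}.$$
It therefore suffices to show that the kernel
$$M(p,q)=\frac{(1+|q|/|p|)^{1/2}}{|q|\,(|p|^2+|q|^2)}$$
defines a bounded operator on $L^2$. Apply (2) with $h(p)=|p|^{-3/2}$. In polar coordinates,
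$$\frac{Mh}h=\frac{M^{\mathsf T}h}h=4\pi\int_0^\infty\frac{(1+r)^{1/2}}{1+r^2}\,dr<\infty .$$
This proves (16).

Now let $f,g\in L^2(\mathbb R^3)$, and put $\xi=\Gamma^{-1}f$ and $\eta=\Gamma_\varepsilon^{-1}g$. Lemma 5 gives $\|\xi\|_{H^1}\le C\|f\|$. By (11) and (13),
$$\|m^{1/2}\hat\eta\|^2\le\frac\varepsilon{d_1}(\eta,D_\varepsilon\eta)\le\frac{2\varepsilon}{d_1}(\eta,g)\le C\varepsilon\|g\|^2 .$$
Since $H^1\subset\mathcal D(V)$, inequality (16) yields
$$|(g,(\Gamma_\varepsilon^{-1}-\Gamma^{-1})f)|=|(\eta,(\Gamma-\Gamma_\varepsilon)\xi)|\le C\varepsilon^{1/2}\|g\|\,\|f\| .$$
Together with (8), (14) and (15), this proves $\|R_\varepsilon-R\|\le C\varepsilon^{1/2}$.

### Step 4. The rate is optimal

Choose a unit vector $f\in\mathcal H$ with $G^*f\ne0$. By (8) and (14), $(R-R_\varepsilon)f=G\xi-G_\varepsilon\xi_\varepsilon$, where $\xi\ne0$ is fixed and $\|\xi_\varepsilon\|\le C$.

Restrict the Fourier transform to $|k|\ge N$. Use (17) from the Appendix for the first term, and $\|B_\varepsilon\|\le C\varepsilon^{-3/2}$ for the second. For large $N$ this gives
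$$\|(R-R_\varepsilon)f\|\ge cN^{-1/2}-CN^{-2}\varepsilon^{-3/2}.$$
Taking $N=b/\varepsilon$ with a large constant $b$ gives $\|R_\varepsilon-R\|\ge c'\varepsilon^{1/2}$.

### Step 5. General $z$

Let $z\notin\sigma(H)$. Then $U=1-(z+\lambda)R$ is invertible, and $U_\varepsilon=1-(z+\lambda)R_\varepsilon$ converges to $U$ in norm. For small $\varepsilon$, the operators $U_\varepsilon$ and $U_\varepsilon^{-1}$ are therefore uniformly bounded. It follows that $z\notin\sigma(H_\varepsilon)$ and
$$(H_\varepsilon-z)^{-1}-(H-z)^{-1}=U_\varepsilon^{-1}(R_\varepsilon-R)\,U^{-1}.$$
Both bounds thus carry over to $z$. ∎

The statement in [1] concerns $z\notin[-\max\{\lambda_1,-\inf\sigma(H)\},\infty)$. For such $z$, the resolvents are bounded uniformly in $\varepsilon\le\varepsilon_0$. After enlarging $C$, the upper bound then holds for every $\varepsilon\in(0,\varepsilon_0]$.

## Appendix. The form $F$ is well defined

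**Uniqueness of the decomposition.** For $0\ne\xi\in L^2(\mathbb R^3)$ there is $c>0$ such that
$$\|\mathbf 1_{|k|\ge N}\,\widehat{G^\lambda\xi}\|\ge cN^{-1/2}\quad\text{for all large }N. \tag{17}$$
To see this, restrict $p$ to a ball $\Omega$ with $\|\hat\xi\|_{L^2(\Omega)}>0$. On $\{|k|\ge N,\ p\in\Omega\}$, the term of $\widehat{G^\lambda\xi}$ containing $\hat\xi(p_1)$ has norm at least $c'N^{-1/2}$. Each of the other two terms has norm at most $N^{-2}|\Omega|^{1/2}\|\xi\|$.

The corresponding tail of an $H^1$ function is $O(N^{-1})$. Hence $G^\lambda\xi\notin H^1$, and the decomposition $\psi=w+G^\lambda\xi$ is unique.

**Independence of $\lambda$.** We have $(G^\lambda-G^\mu)\xi=(\mu-\lambda)(H_0+\mu)^{-1}G^\lambda\xi\in H^2$. So neither $\mathcal D(F)$ nor the charge $\xi$ of $\psi$ depends on $\lambda$. With $w=\psi-G^\lambda\xi$, we have pointwise
$$(E+\lambda)|\hat w|^2-\lambda|\hat\psi|^2=E|\hat\psi|^2-2\operatorname{Re}\big(\overline{\hat\psi}\rho_\xi\big)+\frac{|\rho_\xi|^2}{E+\lambda}.$$
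The sum of the first two terms of $F$ at $\lambda$, minus the same sum at $\mu$, is therefore
$$\iint|\rho_\xi|^2\Big(\frac1{E+\lambda}-\frac1{E+\mu}\Big)dk\,dp=12\pi\big(\Phi^\mu(\xi)-\Phi^\lambda(\xi)\big).$$
To check this equality, expand $|\rho_\xi|^2$. The six cross terms give $12\pi(O^\lambda-O^\mu)(\xi,\xi)$. The three diagonal terms give $12\pi(\xi,(D^\mu-D^\lambda)\xi)$, because the $k$-integral of the bracket is $2\pi^2(\omega_\mu-\omega_\lambda)$. Hence $F$ does not depend on $\lambda$.

## References

[1] G. Basti, C. Cacciapuoti, D. Finco, A. Teta, *Three-body Hamiltonian with regularized zero-range interactions in dimension three*, Ann. Henri Poincaré 24 (2023), 223–276; arXiv:2107.07188.

[2] D. Ferretti, A. Teta, *Some remarks on the regularized Hamiltonian for three bosons with contact interactions*, arXiv:2207.00313.

[3] D. Ferretti, A. Teta, *Hamiltonian for a Bose gas with contact interactions*, arXiv:2403.12594.

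[4] R. A. Minlos, L. D. Faddeev, *On the point interaction for a three-particle system in quantum mechanics*, Soviet Phys. Dokl. 6 (1962), 1072–1074.

[5] S. Albeverio, R. Høegh-Krohn, T. T. Wu, *A class of exactly solvable three-body quantum mechanical problems and the universal low energy behavior*, Phys. Lett. A 83 (1981), 105–109.

[6] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapters V and VI.

[7] R. L. Frank, E. H. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008), 925–950.

[8] T. Moser, R. Seiringer, *Stability of a fermionic $N+1$ particle system with point interactions*, Comm. Math. Phys. 356 (2017), 329–355.

[9] A. Córdoba, D. Córdoba, *A pointwise estimate for fractionary derivatives with applications to partial differential equations*, Proc. Natl. Acad. Sci. USA 100 (2003), 15316–15317.

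[10] R. Konno, S. T. Kuroda, *On the finiteness of perturbed eigenvalues*, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 55–63.
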